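\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R}^{2}}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\Ran}{{\rm Ran}\,}
\newcommand{\V}{{\mathbb V}}
\newcommand{\vo}{\mathring{\mathbb V}}

\begin{document}
\begin{center}
{\Large \bf An Elementary Proof of the Trace Formula for\\[2pt]
Long-Range Perturbations of the Landau Hamiltonian}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\bf Abstract.} {\small Lungenstrass and Raikov found the asymptotic density
of the high eigenvalue clusters of the Landau Hamiltonian perturbed by a
smooth potential which is asymptotically homogeneous of order $-\rho$,
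$0<\rho<1$. We give a short proof of their trace formula. It computes the
trace in a family of coherent states concentrated on the cyclotron circles,
and uses little more than the Parseval identity, the Bessel inequality and
the spectral theorem. The proof needs no smoothness of the potential, and it
works for every $\rho>0$, including the border-line value $\rho=1$.}

\section{Introduction}\label{s1}

Fix $B>0$, put $A(x):=\frac B2(-x_2,x_1)$, and consider in $L^2(\rd)$ the
Landau Hamiltonian
$$
H_0:=(-i\nabla-A)^2 .
$$
Its spectrum is formed by the Landau levels $\lambda_q:=B(2q+1)$,
$q\in\Z_+:=\{0,1,\ldots\}$, and the corresponding eigenprojections $P_q$ have
infinite rank. Let $V:\rd\to\R$ be bounded and measurable, let $V(x)\to0$ as
$|x|\to\infty$, and set $H:=H_0+V$. Such a $V$ is $H_0$--compact (see
\cite{ahs}). By Weyl's theorem, the spectrum of $H$ is discrete outside the
Landau levels, so that each level is surrounded by a cluster of eigenvalues.

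Pushnitski, Raikov and Villegas-Blas \cite{prvb} described the $q$th cluster
as $q\to\infty$, in terms of the Radon transform of $V$, when
$V(x)=O(|x|^{-\rho})$ with $\rho>1$. Lungenstrass and Raikov \cite{lr} treated
potentials which behave at infinity like a homogeneous function $\V$ of order
$-\rho$, $\rho\in(0,1)$. In that case the answer involves the averages of $\V$
over unit circles. Their proof first bounds the width of the clusters. It then
replaces $H$ by the Berezin--Toeplitz operator $P_qVP_q$, by means of the
Helffer--Sj\"ostrand and Schur--Feshbach formulae. This operator is rewritten
as a pseudodifferential operator, whose symbol is simplified using the
asymptotics of Laguerre polynomials. The errors are controlled by
interpolation in Schatten classes and by the Potapov--Sukochev theorem
\cite{ps}, and a semiclassical trace formula ends the argument. The later work
\cite{hpuv}, where $q$ and $B$ grow together, also passes through $P_qVP_q$ and
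the pseudodifferential calculus.

Here we prove the theorem of \cite{lr} without any of these tools. We work
with $H$ itself, and expand its eigenfunctions in explicit eigenfunctions of
$H_0$, each of which is concentrated near one classical orbit. There are two
steps. First, the eigenvalue equation shows that the trace is carried by the
orbits of energy $\lambda_q$ whose distance from the origin is at most of the
order of their radius. Second, the rescaled spectral measure of $H$ in the
state attached to such an orbit concentrates at the orbit average of the
potential.

Section \ref{s2} states the theorem and compares it with earlier work. Section
\ref{s3} introduces the coherent states and proves the two lemmas about them
that we need. The two steps are carried out in Section \ref{s4}.

\section{Main result}\label{s2}

Let $\rho>0$, and let $\V:\rd\setminus\{0\}\to\R$ be continuous and
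homogeneous of order $-\rho$. Its {\em mean--value transform}
$$
\vo(y):=\frac1{2\pi}\int_{{\mathbb S}^1}\V(y-\omega)\,d\omega,
\qquad y\in\rd\setminus{\mathbb S}^1,
$$
is continuous off the unit circle ${\mathbb S}^1$, and tends to zero as
$|y|\to\infty$.

\begin{theorem}\label{th1}
Let $\rho>0$ and $\V$ be as above, and let $V:\rd\to\R$ be a bounded
measurable function such that
\begin{equation}\label{hyp}
V(x)=\V(x)+o(|x|^{-\rho}),\qquad |x|\to\infty .
\end{equation}
Then, for every continuous function $\varphi$ with compact support in
$\R\setminus\{0\}$,
\begin{equation}\label{main}
\lim_{q\to\infty}\lambda_q^{-1}\,\tr\varphi\big(\lambda_q^{\rho/2}(H-\lambda_q)\big)
=\frac1{2\pi B}\int_{\rd}\varphi\big(B^\rho\,\vo(y)\big)\,dy .
\end{equation}
\end{theorem}

\noindent
The integrand in \eqref{main} is bounded and vanishes for large $|y|$, so the
integral is finite. We add some comments on the statement and on the method.

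\begin{itemize}
\item Theorem \ref{th1} contains \cite[Theorem 2.1]{lr}. There it is assumed
in addition that $\rho<1$, that $V$, $\V$ and $\varphi$ are smooth, that $V$ is
a symbol of order $-\rho$, and that the remainder in \eqref{hyp} is
$O(|x|^{-\rho-\varepsilon})$ with $\varepsilon>0$. The bound on the width of
the clusters, \cite[Proposition 2.1]{lr}, is a separate result, which we
neither use nor reprove.

\item The case $\rho=1$ was left open in \cite{lr}. By Theorem \ref{th1} the
same formula holds there, although the limiting measure may now have unbounded
support, because $\vo$ may blow up at ${\mathbb S}^1$. For $\rho>1$, formula
\eqref{main} counts the eigenvalues at distance of order $\lambda_q^{-\rho/2}$
from $\lambda_q$. It complements, and does not imply,
\cite[Theorem 1.3]{prvb}, which concerns the larger distance
$\lambda_q^{-1/2}$. We are not aware of an earlier proof of \eqref{main} for
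$\rho\ge1$.

\item The states we use, and their completeness relation (Lemma \ref{l1}), are
well known in physics. Coherent states for $H_0$ go back to Malkin and Man'ko
\cite{mm}, and our family is that of the vortex states of Champel and Florens
(see \cite[Section 2]{cf}). Writing a trace as an integral of coherent state
expectations is a classical device (see Berezin \cite{ber}). The description
of clusters by orbit averages is due to Weinstein \cite{wein}, and states
concentrated on closed orbits have been used to study the clusters of the
hydrogen atom in \cite{tvb,uvb}. Our contribution is the pair of direct
arguments in Section \ref{s4}, which make the reduction to $P_qVP_q$
unnecessary.
\end{itemize}

\section{Auxiliary results}\label{s3}

\subsection{Coherent states}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the
scalar product of $L^2(\rd)$, the latter being linear in the first argument.
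Set $z:=x_1+ix_2=|x|e^{i\theta}$ and
$$
r_q:=\sqrt{2(q+1)/B},\qquad\text{so that}\qquad B^2r_q^2=\lambda_q+B .
$$
Thus $r_q$ is asymptotic to the radius $\sqrt{\lambda_q}/B$ of the classical
orbits of energy $\lambda_q$. Let $\Pi_j:=-i\partial_j-A_j$, $j=1,2$, and
$$
a^*:=\Pi_1-i\Pi_2=-2i\,(\partial_z-B\bar z/4).
$$
We recall two textbook facts about $H_0$ (see e.g. \cite{br}). They follow
from $H_0=a^*a+B=aa^*-B$ and from the reproducing formula of the Fock space.
\begin{itemize}
\item[(a)] The projection $P_0$ has the integral kernel
$P_0(x,x')=\frac B{2\pi}\,e^{iA(x')\cdot x}\,e^{-B|x-x'|^2/4}$.
\item[(b)] The operator $U_q:=(iBr_q)^{-1}a^*$ maps $\Ran P_q$ unitarily onto
$\Ran P_{q+1}$.
\end{itemize}
The magnetic translations $(T_cu)(x):=e^{iA(c)\cdot x}u(x-c)$, $c\in\rd$, are
unitary. Since $A$ is linear, they commute with $\Pi_1$ and $\Pi_2$, hence with
$a^*$ and $H_0$. Define the unit vectors
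$$
\psi_q(x):=\Big(\frac{B}{2\pi\,q!}\Big)^{1/2}\Big(\frac B2\Big)^{q/2}
\bar z^{\,q}\,e^{-B|x|^2/4},\qquad
\psi_{q,c}:=T_c\psi_q,\qquad q\in\Z_+,\quad c\in\rd .
$$
Directly from the definition,
\begin{equation}\label{up}
U_q\psi_q=r_q^{-1}\,\bar z\,\psi_q=\psi_{q+1}.
\end{equation}
Since $\psi_0\in\Ran P_0$, it follows that
$H_0\psi_{q,c}=\lambda_q\psi_{q,c}$ and $U_q\psi_{q,c}=\psi_{q+1,c}$.

Let $X:=\Z_+\times\rd$, and let $m$ be the product of the counting measure on
$\Z_+$ and the measure $\frac B{2\pi}\,dc$ on $\rd$.

\begin{lemma}\label{l1}
Every $u\in L^2(\rd)$ satisfies the Parseval identity
\begin{equation}\label{pars}
\int_X|\langle u,\psi_{s,c}\rangle|^2\,dm(s,c)=\|u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
It is enough to check that
$\frac B{2\pi}\int_{\rd}|\langle u,\psi_{s,c}\rangle|^2dc=\|P_su\|^2$ for all
$s$ and $u$. For $s=0$ this holds because
$(P_0u)(c)=(B/2\pi)^{1/2}\langle u,\psi_{0,c}\rangle$ by (a). It passes from
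$s$ to $s+1$ because
$\langle u,\psi_{s+1,c}\rangle=\langle U_s^{-1}P_{s+1}u,\psi_{s,c}\rangle$ by
(b).
\end{proof}

\subsection{Behaviour of $\psi_q$ for large $q$}

The next lemma says that $\psi_q$ lives near the circle $|x|=r_q$, and that
multiplication by a Fourier mode essentially moves it to another Landau level.

\begin{lemma}\label{l2}
{\rm (i)} For each $\delta>0$ there is $\gamma\in(0,1)$ such that
$$
\int_{\left||x|/r_q-1\right|>\delta}|\psi_q(x)|^2\,dx\le e\,(q+1)\,\gamma^q,
\qquad q\in\Z_+ .
$$
{\rm (ii)} For each $k\in\Z$ we have
$\|\psi_{q+k}-e^{-ik\theta}\psi_q\|\to0$ as $q\to\infty$.
\end{lemma}

\begin{proof}
(i) Under the probability measure $|\psi_q|^2dx$, the variable
$\tau=|x|^2/r_q^2$ has the density
$$
\frac{(q+1)^{q+1}}{q!}\,\tau^qe^{-(q+1)\tau}
\le e\,(q+1)\,(\tau e^{1-\tau})^q\,e^{-\tau},\qquad\tau>0,
$$
where we used $(q+1)^q/q!\le e^{q+1}$. Outside any neighbourhood of $\tau=1$,
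the function $\tau e^{1-\tau}$ is bounded by some $\gamma<1$.

(ii) By \eqref{up}, the scalar product of the unit vectors $\psi_{q+1}$ and
$e^{-i\theta}\psi_q$ equals $\int(|x|/r_q)|\psi_q|^2dx$. By (i), its lower
limit is at least $1$. This settles the case $k=1$. Since multiplication by
$e^{-i\theta}$ is unitary, the general case follows from $|k|$ applications of
this one.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s4}

Put $t_q:=\lambda_q^{\rho/2}$ and $L_q:=t_q(H-\lambda_q)$. We have
$t_q\le(Br_q)^\rho$ and $t_q/r_q^\rho\to B^\rho$. Hence \eqref{hyp} and the
boundedness of $V$ give
\begin{equation}\label{bound}
t_q|V(r_qw)|\le C_0|w|^{-\rho},\qquad w\ne0,
\end{equation}
with $C_0$ independent of $q$, and
\begin{equation}\label{conv}
t_qV(r_qw)\to B^\rho\,\V(w),\quad q\to\infty,\quad
\text{locally uniformly in } w\in\rd\setminus\{0\}.
\end{equation}
We will compare $\tr\varphi(L_q)$ with the integral of the continuous function
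$$
F_q(y):=\langle\varphi(L_q)\psi_{q,r_qy},\psi_{q,r_qy}\rangle,\qquad y\in\rd,
$$
and then find the pointwise limit of $F_q$. Note that $|F_q|\le\sup|\varphi|$.

\subsection{Passing from the trace to an integral over a disk}

\begin{pr}\label{p1}
Under the assumptions of Theorem \ref{th1}, the operator $\varphi(L_q)$ has
finite rank for large $q$, and there is a constant $C$ such that for all
$K\ge2$
\begin{equation}\label{disk}
\limsup_{q\to\infty}\bigg|\lambda_q^{-1}\,\tr\varphi(L_q)
-\frac1{2\pi B}\int_{|y|\le2K}F_q(y)\,dy\bigg|\le CK^{-2\rho}.
\end{equation}
\end{pr}

\begin{proof}
Choose $0<\alpha<\beta$ such that $\alpha\le|\mu|\le\beta$ for all
$\mu\in{\rm supp}\,\varphi$, and let $q$ be so large that $\beta/t_q\le B$. The
compact set $\{E\in\R:\alpha\le t_q|E-\lambda_q|\le\beta\}$ contains no Landau
level. So the spectrum of $H$ in this set consists of finitely many
eigenvalues $E_1,\ldots,E_{N_q}$, counted with multiplicity. Let
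$u_1,\ldots,u_{N_q}$ be corresponding orthonormal eigenfunctions. Then
$\varphi(L_q)=\sum_j\varphi(t_q(E_j-\lambda_q))\langle\cdot,u_j\rangle u_j$.
Fix $K\ge2$ and set
$$
\Omega:=\{q\}\times\{c\in\rd:|c|\le2Kr_q\}\subset X,\qquad
D_q:=\sum_{j=1}^{N_q}\int_{X\setminus\Omega}|\langle u_j,\psi_{s,c}\rangle|^2\,dm .
$$
Write \eqref{pars} for each $u_j$, and sum over $j$ with the weights
$\varphi(t_q(E_j-\lambda_q))$. After the substitution $c=r_qy$ in the integral
over $\Omega$, we get
\begin{equation}\label{err}
\bigg|\tr\varphi(L_q)-\frac{Br_q^2}{2\pi}\int_{|y|\le2K}F_q(y)\,dy\bigg|
\le D_q\,\sup|\varphi| .
\end{equation}
Summing without weights, and using the Bessel inequality on $\Omega$, we get
\begin{equation}\label{count}
N_q\le m(\Omega)+D_q=2BK^2r_q^2+D_q .
\end{equation}
We claim that for each fixed $K\ge 2$
\begin{equation}\label{key}
D_q\le C_1K^{-2\rho}N_q+o(\lambda_q),\quad q\to\infty,
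\qquad\text{where } C_1:=2C_0^2/\alpha^2 .
\end{equation}
This will prove the proposition. Indeed, $N_q$ does not depend on $K$, so
\eqref{count} and \eqref{key}, applied with one $K$ such that
$C_1K^{-2\rho}\le1/2$, give $N_q=O(\lambda_q)$. Then \eqref{disk} follows from
\eqref{err} and \eqref{key}, because $Br_q^2/\lambda_q\to1/B$.

To prove \eqref{key}, pair the equation $Hu_j=E_ju_j$ with $\psi_{s,c}$. This
gives
$$
(E_j-\lambda_s)\langle u_j,\psi_{s,c}\rangle=\langle Vu_j,\psi_{s,c}\rangle .
$$
Since $\alpha/t_q\le|E_j-\lambda_q|\le B$, we have
$|E_j-\lambda_s|^{-1}\le d_s$, where
$$
d_q:=\frac{t_q}{\alpha},\qquad
d_s:=\frac1{B|s-q|}\le d_q\quad\text{for } s\ne q .
$$
Split $V=V_1+V_2$, where $V_1=V$ on the disk $|x|\le Kr_q$ and $V_1=0$ outside
it. Then
$$
|\langle u_j,\psi_{s,c}\rangle|^2\le
2d_q^2\,|\langle V_2u_j,\psi_{s,c}\rangle|^2
+2d_s^2\,|\langle u_j,V_1\psi_{s,c}\rangle|^2 .
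$$
Sum over $j$ and integrate over $X\setminus\Omega$. Applying the Parseval
identity \eqref{pars} to the first term, and the Bessel inequality for
$\{u_j\}$ to the second, we find
\begin{equation}\label{split}
D_q\le2d_q^2\,N_q\sup|V_2|^2
+2\int_{X\setminus\Omega}d_s^2\,\|V_1\psi_{s,c}\|^2\,dm .
\end{equation}
By \eqref{bound}, the first term is at most $C_1K^{-2\rho}N_q$. In the second
one, write $\|V_1\psi_{s,c}\|^2=\int V_1(x)^2|\psi_s(x-c)|^2dx$ and integrate
in $c$ first. For $s=q$ only $|c|>2Kr_q$ and $|x|\le Kr_q$ occur, so that
$|x-c|>2r_q$. The second term is therefore at most
$$
\frac B\pi\,\|V_1\|^2\,\bigg(\sum_{s\ne q}\frac1{B^2(s-q)^2}
+\frac{t_q^2}{\alpha^2}\int_{|x|>2r_q}|\psi_q(x)|^2\,dx\bigg).
$$
The bracket is bounded in $q$ by Lemma \ref{l2}\,(i). Finally,
$\|V_1\|^2=r_q^2\int_{|w|\le K}V(r_qw)^2\,dw=o(\lambda_q)$, because $V$ is
bounded and tends to zero at infinity. Thus \eqref{split} implies \eqref{key}.
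\end{proof}

\subsection{Averaging along a single orbit}

\begin{pr}\label{p2}
Under the assumptions of Theorem \ref{th1}, for each
$y\in\rd\setminus{\mathbb S}^1$,
\begin{equation}\label{point}
\lim_{q\to\infty}F_q(y)=\varphi\big(B^\rho\,\vo(y)\big).
\end{equation}
\end{pr}

\begin{proof}
We move the centre of the orbit to the origin. Set
$$
W_q(x):=V(r_qy+x),\qquad
M_q:=T_{r_qy}^*\,L_q\,T_{r_qy}=t_q(H_0-\lambda_q+W_q).
$$
Then $F_q(y)=\int\varphi\,d\nu_q$, where the probability measure $\nu_q$ is the
spectral measure of $M_q$ in the state $\psi_q$. Since $|y|\neq1$, the function
$$
g(\theta):=B^\rho\,\V\big(y+(\cos\theta,\sin\theta)\big)
$$
is continuous. Its mean value is $v:=B^\rho\,\vo(y)$. We regard $g$ as a
function on $\rd$ which depends only on the polar angle.

Let us first show that
\begin{equation}\label{freeze}
\|(t_qW_q-g)\psi_q\|\to0,\qquad q\to\infty .
\end{equation}
Take $0<\delta<\big||y|-1\big|$ and put $w=x/r_q$. The region
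$\big||w|-1\big|>\delta$ contributes $o(1)$ by Lemma \ref{l2}\,(i), since
$\sup|t_qW_q-g|=O(t_q)$ grows only like a power of $q$. In the remaining
annulus, $y+w$ stays in a compact subset of $\rd\setminus\{0\}$. Hence, by
\eqref{conv},
$$
\limsup_{q\to\infty}\|(t_qW_q-g)\psi_q\|\le
B^\rho\sup_{\left||w|-1\right|\le\delta}\big|\V(y+w)-\V(y+w/|w|)\big| .
$$
Letting $\delta\downarrow0$, we obtain \eqref{freeze}.

In particular, $\|W_q\psi_q\|\to0$. As $|W_q|\le\sup|V|$, Lemma \ref{l2}\,(ii)
then gives $\|W_q\psi_{q+k}\|\to0$ for each $k\in\Z$. Now let $k\ne0$, and
apply the contraction $G_q:=(M_q-i)^{-1}$ to the identity
$$
2Bk\,t_q\,\psi_{q+k}=(M_q-i)\psi_{q+k}+i\psi_{q+k}-t_qW_q\psi_{q+k}.
$$
After division by $t_q$, this yields
$$
2B|k|\,\|G_q\psi_{q+k}\|\le 2t_q^{-1}+\|W_q\psi_{q+k}\|\to0 .
$$
By Lemma \ref{l2}\,(ii) again, $\|G_q(e^{-ik\theta}\psi_q)\|\to0$ for every
$k\ne0$. The function $g-v$ is continuous and has mean zero, so it is a
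uniform limit of trigonometric polynomials without constant term. Since $G_q$
is a contraction, it follows that
\begin{equation}\label{aver}
\|G_q((g-v)\psi_q)\|\to0,\qquad q\to\infty .
\end{equation}
We have $M_q\psi_q=t_qW_q\psi_q$. Therefore \eqref{freeze}, \eqref{aver} and
the spectral theorem give
$$
\int_\R\frac{(\mu-v)^2}{\mu^2+1}\,d\nu_q(\mu)=\|G_q(M_q-v)\psi_q\|^2\to0 .
$$
Outside any neighbourhood of $v$ the integrand has a positive lower bound. So
$\nu_q$ converges weakly to the Dirac measure at $v$, and
$\int\varphi\,d\nu_q\to\varphi(v)$.
\end{proof}

\noindent
By \eqref{point} and bounded convergence, the integral in \eqref{disk} tends
to $\int_{|y|\le2K}\varphi(B^\rho\,\vo(y))\,dy$ as $q\to\infty$. Letting
$K\to\infty$ in \eqref{disk}, we obtain \eqref{main}. Theorem \ref{th1} is
proved.

\end{document}
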